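\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of polynomial BH growth]
{A Short Proof of Polynomial Growth for the Complex Polynomial
Bohnenblust--Hille Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

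\begin{abstract}
Let $D_m$ be the best constant, independent of the number of variables, in
the Bohnenblust--Hille inequality for complex $m$-homogeneous polynomials.
Pellegrino and Teixeira recently showed that $D_m$ is bounded by a power of
$m$. We give a short proof of their theorem, in the sharper form
$D_m\le53\sqrt m$. The proof is one induction on the number of blocks in a
partition of the variables, followed by an average over partitions. It treats
all monomials alike and needs no bootstrap.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

The abscissas of uniform and absolute convergence of a Dirichlet series differ
by at most $1/2$. This was proved by Bohr in 1913, and in 1931 Bohnenblust and
Hille \cite{BH} showed that the bound is attained. Their solution rests on an
inequality for polynomials in arbitrarily many variables: for each $m\ge1$
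there is a constant $D_m$ such that
\begin{equation}\label{eq:BH}
 \Bigl(\sum_{|\alpha|=m}|a_\alpha|^{2m/(m+1)}\Bigr)^{(m+1)/(2m)}
 \le D_m\|P\|_\infty
\end{equation}
for every $n$ and every $P(z)=\sum_{|\alpha|=m}a_\alpha z^\alpha$ on $\C^n$.
Here $\|P\|_\infty$ is the maximum of $|P|$ on the closed unit polydisc. From
now on $D_m$ is the least such constant.

Applications to Sidon constants and to the Bohr radius depend on how fast
$D_m$ grows. The original bound was superexponential. It was lowered to $C^m$
in \cite{DFOOS} and to $\exp(O(\sqrt{m\log m}))$ in \cite{BPS}. Polynomial
growth is a recent theorem of Pellegrino and Teixeira \cite{PT}. Their main
argument gives $D_m\le Km^5$. A second argument, which takes the first as
input, gives
\begin{equation}\label{eq:PT}
 D_m\le\sqrt m\,\exp\bigl(C\sqrt{\log m}\,\log\log m\bigr)
\end{equation}
for large $m$ \cite[Appendix~A]{PT}; this is the best earlier bound we know of.
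We obtain both results from a single short argument, which also removes the
exponential factor in \eqref{eq:PT}.

\begin{maintheorem}\label{thm:A}
For every $m\ge1$,
\[
 D_m\le32\sqrt{\e m}<53\sqrt m.
\]
\end{maintheorem}

The proof in \cite{PT} sorts the monomials into diffuse and dominant ones. The
first kind is handled by concentration on balanced bidegrees and an entropy
contraction, and the second by projections and a compression of large powers.
The two estimates then enter a bootstrap whose parameters must make a certain
factor smaller than one. None of these steps occurs below, and we do not
assume that $D_m$ is finite. Beyond textbook inequalities, the only result used
without proof is Weissler's inequality on the circle, which \cite{PT} also
uses. The argument has three ingredients.

\begin{itemize}[leftmargin=*,itemsep=0.55em,topsep=0.45em]
\item \textbf{Weights in place of norms.}
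By H\"older's inequality, \eqref{eq:BH} follows once we have positive numbers
$\nu(\alpha)$ with $\sum\nu(\alpha)\le C^m$ and a good bound for
$\sum|a_\alpha|^2\nu(\alpha)^{-1/m}$. We carry the weight $\nu$ through the
proof and return to the norm only at the end. One weight serves all degrees at
once, so a polynomial never has to be cut into multihomogeneous pieces.

\item \textbf{Induction on the number of blocks.}
Split the variables into $L$ blocks. Freezing any one block at a random point
of the torus produces a weight on the other $L-1$ blocks. The Loomis--Whitney
inequality joins these $L$ weights into one. The step costs a factor
$\e^{1/(L-1)}$ however the degree is shared among the blocks, and the product
of these costs is less than $2L$.

\item \textbf{Collisions.}
The induction starts from a crude estimate on a single block. Its loss is
exponential in the number of distinct variables that a monomial has in the
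block, but does not grow with their exponents. If the variables are thrown at
random into $m$ blocks, each variable of a monomial of degree $m$ meets fewer
than one of the others on average. The crude estimate therefore costs only a
constant, and large powers need no separate treatment.
\end{itemize}

Several of the ideas come from \cite{PT}. These are the random coloring of
whole coordinates, the simultaneous use of Weissler's inequality on all degrees
of a section, each with its own exponent \cite[Lemma~4.2]{PT}, and the passage
to complements of $L$ blocks \cite[Appendix~A]{PT}. The convex coefficients and
the hypercontractive loss in \eqref{eq:amgm} below already appear in that
appendix. Our one-block estimate is a variant of the argument of \cite{DFOOS}.
Removing one block at a time, with losses that add up to a harmonic sum,
follows the multilinear estimate of \cite{BPS}. Describing an $\ell_q$ norm by
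weights is a standard change of density; together with the Loomis--Whitney
inequality, it takes the place of Blei's mixed-norm inequalities \cite{Blei}.
What is new here is Proposition~\ref{prop:blocks}, which holds for every
partition and covers every monomial, and its use with $m$ random blocks.

Inequalities that depend on the number of variables in a monomial were studied
in \cite{CDS,MNP,DGMMM}, and the last of these also uses random partitions.
Random partitions, restrictions and hypercontractivity were combined earlier in
work on Fourier entropy \cite{KKLMS}. The bootstrap of \cite{PT} has since been
carried over to the Boolean cube \cite{Iv,STV}, to cyclic groups \cite{SV}, and
to finite orthonormal systems \cite{BNPR}. We consider only the polydisc.

\medskip
\noindent\textbf{Notation and conventions.}
Polynomials are complex and analytic, and need not be homogeneous. For
$\alpha\in\N_0^n$ we put $|\alpha|=\sum_j\alpha_j$,
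$\supp\alpha=\{j:\alpha_j\ge1\}$ and $s(\alpha)=\#\supp\alpha$, so that
$s(\alpha)\le|\alpha|$. Integrals and $L^p$ norms of polynomials refer to Haar
probability measure on the torus $\T^n$. For $d\ge1$ we write
$q_d=2d/(d+1)$. A set of variables may be empty; its torus is then a point and
its only multi-index is $0$.

\section{Three classical inequalities}\label{sec:classical}

Let $u\ge0$ and $v>0$ be functions on a measure space, and let $d\ge1$. Since
$u^{q_d}=(u^2v^{-1/d})^{d/(d+1)}v^{1/(d+1)}$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \Bigl(\int u^{q_d}\Bigr)^{2/q_d}
 \le\Bigl(\int v\Bigr)^{1/d}\int u^2v^{-1/d}.
\end{equation}
The other two inequalities are also well known; see \cite{Weissler,Bayart} and
\cite{LW,Finner}. We recall the usual inductions for completeness.

\begin{lemma}[Weissler]\label{lem:weissler}
If $1\le p\le2$ and $h(y)=\sum_\gamma b_\gamma y^\gamma$ is a polynomial in any
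number of variables, then
\[
 \sum_\gamma(p/2)^{|\gamma|}|b_\gamma|^2\le\|h\|_p^2.
\]
\end{lemma}

\begin{proof}
For one variable this is \cite[Corollary~2.1]{Weissler}. In general, expand
$h=\sum_kh_kt^k$ in the last variable $t$. Induction, Minkowski's inequality
and the one-variable case bound the left side by
\[
 \sum_k(p/2)^k\|h_k\|_p^2
 \le\Bigl\|\Bigl(\sum_k(p/2)^k|h_k|^2\Bigr)^{1/2}\Bigr\|_p^2
 \le\|h\|_p^2.\qedhere
\]
\end{proof}

\begin{lemma}[Loomis--Whitney]\label{lem:LW}
Let $X_1,\ldots,X_L$ be countable sets, with $L\ge2$. For
$x\in\prod_kX_k$, let $x^{(\ell)}$ be $x$ with its $\ell$th entry deleted. If
$g_\ell$ is a nonnegative summable function on $\prod_{k\ne\ell}X_k$ for each
$\ell$, then
\[
 \sum_x\prod_{\ell=1}^Lg_\ell(x^{(\ell)})^{1/(L-1)}
 \le\prod_{\ell=1}^L\Bigl(\sum g_\ell\Bigr)^{1/(L-1)}.
\]
\end{lemma}

\begin{proof}
For $L=2$ the two sides are equal. For $L\ge3$ and $\ell<L$, put
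$G_\ell=\sum_{x_L}g_\ell$. H\"older's inequality, first in $x_L$ and then in
$x'=x^{(L)}$, bounds the left side by
\[
 \sum_{x'}g_L^{1/(L-1)}\prod_{\ell<L}G_\ell^{1/(L-1)}
 \le\Bigl(\sum g_L\Bigr)^{1/(L-1)}
 \Bigl(\sum_{x'}\prod_{\ell<L}G_\ell^{1/(L-2)}\Bigr)^{(L-2)/(L-1)}.
\]
Now apply the case $L-1$ to the functions $G_\ell$.
\end{proof}

\section{The block induction}\label{sec:blocks}

A \emph{weight} is a function $\nu:\N_0^n\to(0,\infty)$ with $\nu(0)=1$. For a
polynomial $f(z)=\sum_\alpha a_\alpha z^\alpha$ on $\C^n$, set
\[
 E(f,\nu):=\sum_{\alpha\ne0}|\alpha|\,|a_\alpha|^2\,\nu(\alpha)^{-1/|\alpha|},
 \qquad
 I(f):=\sum_\alpha|\alpha|\,|a_\alpha|^2.
\]
Throughout this section the polynomials have degree at most some fixed $m$. We
say that $\nu$ \emph{depends continuously on $f$} if each $\nu(\alpha)$ is a
continuous function of the coefficients of $f$. This property serves only to
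let us integrate weights.

\subsection{One block}

\begin{lemma}\label{lem:one}
For every $f$ with $\|f\|_\infty\le1$ there is a weight $\nu$, depending
continuously on $f$, such that
\[
 \sum_\alpha16^{-|\alpha|s(\alpha)}\nu(\alpha)\le\e
 \qquad\text{and}\qquad
 E(f,\nu)\le1+I(f).
\]
\end{lemma}

\begin{proof}
Put
\[
 h_j(z):=(\partial_jf)(z/2),
 \qquad
 \sigma_j:=\Bigl(\sum_{\alpha:\,\alpha_j\ge1}8^{-|\alpha|}|a_\alpha|^2\Bigr)^{1/2}.
\]
For $z,w\in\T^n$, the function $t\mapsto f((z+tw)/2)$ is bounded by $1$ on the
unit disc, so its derivative at $0$ has modulus at most $1$. Choosing the
phases $w_j$ suitably gives $\sum_j|h_j(z)|\le2$. By Lemma~\ref{lem:weissler}
with $p=1$,
\[
 8\sigma_j^2\le\sum_\alpha8^{1-|\alpha|}\alpha_j^2|a_\alpha|^2\le\|h_j\|_1^2.
\]
Hence $\sum_j\sigma_j\le2/\sqrt8<3/4$, and the positive numbers
$\mu_j:=\sigma_j+1/(4n)$ have sum at most $1$. Define
\[
 \nu(\alpha):=\prod_{j\in\supp\alpha}\bigl(8^{|\alpha|}\mu_j\bigr).
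\]
This weight depends continuously on $f$. Since $|\alpha|\ge\alpha_j$,
\[
 \sum_\alpha16^{-|\alpha|s(\alpha)}\nu(\alpha)
 \le\sum_\alpha\prod_{j\in\supp\alpha}\bigl(2^{-\alpha_j}\mu_j\bigr)
 =\prod_j(1+\mu_j)\le\e.
\]
For $\alpha\ne0$, apply the arithmetic--geometric mean inequality to the
numbers $8^{-|\alpha|}/\mu_j$, $j\in\supp\alpha$, together with
$|\alpha|-s(\alpha)$ ones. This gives
\[
 |\alpha|\,\nu(\alpha)^{-1/|\alpha|}
 \le|\alpha|+\sum_{j\in\supp\alpha}\frac{8^{-|\alpha|}}{\mu_j}.
\]
Multiplying by $|a_\alpha|^2$ and summing, we get
$E(f,\nu)\le I(f)+\sum_j\sigma_j^2/\mu_j\le I(f)+1$.
\end{proof}

\subsection{Several blocks}

Let the variables be partitioned into blocks $B_1,\ldots,B_L$, some of which
may be empty. Write $\alpha_B$ for the restriction of $\alpha$ to a block $B$,
and define the \emph{collision count}
\begin{equation}\label{eq:collision}
 c(\alpha):=\sum_{\ell=1}^L|\alpha_{B_\ell}|\,s(\alpha_{B_\ell}).
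\end{equation}
For example, the monomial $z_1^5z_2^2z_3$ has count $8$ if its three variables
lie in different blocks, and count $5+3\cdot2=11$ if only $z_2$ and $z_3$ share
a block.

\begin{proposition}\label{prop:blocks}
Fix a partition of the variables into $L\ge1$ blocks. For every $f$ with
$\|f\|_\infty\le1$ there is a weight $\nu$, depending continuously on $f$, such
that
\begin{align}
 \sum_\alpha16^{-c(\alpha)}\nu(\alpha)&\le\e^L,\label{eq:mass}\\
 E(f,\nu)&\le(2L-1)\bigl(L+I(f)\bigr).\label{eq:energy}
\end{align}
\end{proposition}

\begin{proof}
The case $L=1$ is Lemma~\ref{lem:one}. Let $L\ge2$, and assume the statement
for $L-1$ blocks. Write $\alpha^{(\ell)}$ for $\alpha$ with the block $B_\ell$
deleted, and put $d_\ell=d_\ell(\alpha):=|\alpha^{(\ell)}|$. Each block
survives exactly $L-1$ of the $L$ deletions, so
\begin{equation}\label{eq:count}
 \sum_\ell d_\ell=(L-1)|\alpha|,
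 \qquad
 \sum_\ell c(\alpha^{(\ell)})=(L-1)c(\alpha).
\end{equation}

\smallskip
\noindent\emph{Step 1: freezing one block.}
Fix $\ell$. Write $z=(x,y)$ and $\alpha=(\beta,\gamma)$, where $y$ and $\gamma$
belong to $B_\ell$; thus $\beta=\alpha^{(\ell)}$. For $y\in\T^{B_\ell}$, the
polynomial
\[
 f_y(x):=f(x,y)=\sum_\beta A_\beta(y)x^\beta,
 \qquad
 A_\beta(y):=\sum_\gamma a_{(\beta,\gamma)}y^\gamma,
\]
involves $L-1$ blocks and is bounded by $1$. Let $\nu_y$ be the weight that the
induction hypothesis assigns to it, and put
$\bar\nu_\ell(\beta):=\int\nu_y(\beta)\,dy$. The integrand is continuous in
$(f,y)$. Hence $\bar\nu_\ell$ is a weight depending continuously on $f$, and
\begin{equation}\label{eq:section-mass}
 \sum_\beta16^{-c(\beta)}\bar\nu_\ell(\beta)\le\e^{L-1}.
\end{equation}
Let $|\beta|=d\ge1$. Since $q_d/2=d/(d+1)\ge\e^{-1/d}$,
Lemma~\ref{lem:weissler} and \eqref{eq:holder} give
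\[
 \sum_\gamma\e^{-|\gamma|/d}|a_{(\beta,\gamma)}|^2
 \le\|A_\beta\|_{q_d}^2
 \le\bar\nu_\ell(\beta)^{1/d}\int|A_\beta(y)|^2\nu_y(\beta)^{-1/d}\,dy.
\]
Multiply by $d\,\bar\nu_\ell(\beta)^{-1/d}$ and sum over $\beta\ne0$. With
$t_\ell=t_\ell(\alpha):=\e^{|\alpha|-d_\ell}\,\bar\nu_\ell(\alpha^{(\ell)})$,
the result is
\begin{equation}\label{eq:section-energy}
 \sum_{\alpha:\,d_\ell\ge1}|a_\alpha|^2\,d_\ell\,t_\ell^{-1/d_\ell}
 \le\int E(f_y,\nu_y)\,dy
 \le(2L-3)\Bigl(L-1+\sum_\alpha d_\ell|a_\alpha|^2\Bigr).
\end{equation}
The last inequality is the induction hypothesis, combined with Parseval's
identity in the form $\int I(f_y)\,dy=\sum_\alpha d_\ell|a_\alpha|^2$.

\smallskip
\noindent\emph{Step 2: joining the weights.}
Define
\[
 \nu(\alpha):=\prod_{\ell=1}^L\bar\nu_\ell(\alpha^{(\ell)})^{1/(L-1)},
\]
which is again a weight depending continuously on $f$. By \eqref{eq:count},
Lemma~\ref{lem:LW} and \eqref{eq:section-mass},
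\[
 \sum_\alpha16^{-c(\alpha)}\nu(\alpha)
 =\sum_\alpha\prod_{\ell=1}^L
 \Bigl(16^{-c(\alpha^{(\ell)})}\bar\nu_\ell(\alpha^{(\ell)})\Bigr)^{1/(L-1)}
 \le\e^L.
\]
This is \eqref{eq:mass}.

Now fix $\alpha$ with $r:=|\alpha|\ge1$. By \eqref{eq:count}, the numbers
$d_\ell/((L-1)r)$ add up to $1$, and
$\prod_\ell t_\ell=\e^r\nu(\alpha)^{L-1}$. Moreover, $t_\ell=\e^r>1$ whenever
$d_\ell=0$. The weighted arithmetic--geometric mean inequality therefore gives
\begin{equation}\label{eq:amgm}
 \sum_{\ell:\,d_\ell\ge1}\frac{d_\ell}{(L-1)r}\,t_\ell^{-1/d_\ell}
 \ge\prod_{\ell:\,d_\ell\ge1}t_\ell^{-1/((L-1)r)}
 \ge\e^{-1/(L-1)}\nu(\alpha)^{-1/r}.
\end{equation}
Multiply by $r|a_\alpha|^2$, sum over $\alpha\ne0$, and use
\eqref{eq:section-energy} and \eqref{eq:count}:
\begin{align*}
 E(f,\nu)
 &\le\frac{\e^{1/(L-1)}(2L-3)}{L-1}
 \sum_{\ell=1}^L\Bigl(L-1+\sum_\alpha d_\ell|a_\alpha|^2\Bigr)\\
 &=\e^{1/(L-1)}(2L-3)\bigl(L+I(f)\bigr).
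\end{align*}
Finally, $\e^{2u}\le(1+u)/(1-u)$ for $0\le u<1$. Taking $u=1/(2L-2)$ gives
$\e^{1/(L-1)}(2L-3)\le2L-1$, and \eqref{eq:energy} follows.
\end{proof}

\section{Proof of Theorem A: the square-root bound}\label{sec:proof-A}

\begin{proof}
Let $P(z)=\sum_{|\alpha|=m}a_\alpha z^\alpha$ satisfy $\|P\|_\infty\le1$. By
Parseval's identity, $I(P)\le m$. For any partition of the variables into $m$
blocks, Proposition~\ref{prop:blocks} gives a weight with
\[
 \sum_{|\alpha|=m}16^{-c(\alpha)}\nu(\alpha)\le\e^m,
 \qquad
 \sum_{|\alpha|=m}|a_\alpha|^2\nu(\alpha)^{-1/m}=\frac{E(P,\nu)}m\le4m.
\]
Apply \eqref{eq:holder} to counting measure, with $d=m$,
$u=16^{-c(\alpha)/(2m)}|a_\alpha|$ and $v=16^{-c(\alpha)}\nu(\alpha)$. We
obtain
\begin{equation}\label{eq:fixed-partition}
 \sum_{|\alpha|=m}16^{-c(\alpha)/(m+1)}|a_\alpha|^{q_m}\le(4\e m)^{q_m/2}.
\end{equation}

Now place each variable in one of the $m$ blocks, uniformly and independently.
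For $|\alpha|=m$, the definition \eqref{eq:collision} gives
\[
 \mathbb E\,c(\alpha)
 =\sum_{i,j\in\supp\alpha}\alpha_i\,
 \mathbb P\{i\text{ and }j\text{ lie in the same block}\}
 =m\Bigl(1+\frac{s(\alpha)-1}m\Bigr)\le2m.
\]
By Jensen's inequality,
$\mathbb E\,16^{-c(\alpha)/(m+1)}\ge16^{-2m/(m+1)}=16^{-q_m}$. Taking
expectations in \eqref{eq:fixed-partition}, we conclude that
\[
 \Bigl(\sum_{|\alpha|=m}|a_\alpha|^{q_m}\Bigr)^{1/q_m}
 \le16\sqrt{4\e m}=32\sqrt{\e m}.\qedhere
\]
\end{proof}

\begin{remark}[The graded estimate]
Polynomial growth is deduced in \cite{PT} from an estimate across all
homogeneous levels \cite[Proposition~4.7]{PT}. That estimate follows in turn
from Theorem~\ref{thm:A}. The homogeneous parts of a polynomial
$F=\sum_\alpha a_\alpha z^\alpha$ have supremum norm at most $\|F\|_\infty$, so
\[
 \sum_{r\ge1}r^{-2B}\Bigl(\sum_{|\alpha|=r}|a_\alpha|^{q_r}\Bigr)^{2/q_r}
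 \le53^2\,\|F\|_\infty^2\sum_{r\ge1}r^{1-2B}.
\]
The last series converges for every $B>1$. The range in \cite[Lemma~4.6]{PT} is
$B>9/2$.
\end{remark}

\begin{remark}[Applications]
The Sidon and Bohr-radius estimates of \cite{PT} use polynomial growth only
through the bound on $D_m$. In the upper Sidon estimate there, the factor
$Km^{B_0}$ may therefore be replaced by $53\sqrt m$. Likewise,
\cite[Proposition~8.2]{PT} now shows that, for every $A>5/2$ and all large $n$,
the Bohr radius of the $n$-dimensional polydisc is at least
$\sqrt{(\log n-A\log\log n)/n}$.
\end{remark}

\begin{remark}[The remaining loss]
The only unbounded loss in the proof is the product of the factors
$\e^{1/(L-1)}$, $2\le L\le m$, which come from Weissler's inequality. We do not
know whether the exponent $1/2$ is optimal, or even whether $D_m$ is unbounded.
In the other direction, \cite{PT} proves $\liminf_mD_m\ge2$.
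\end{remark}

\end{document}
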